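\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\let\emptyset\varnothing

\begin{document}

\title{Stronger lower bounds for Folkman's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05D10; Secondary 05D40}

\begin{abstract}
Let $F(k,r)$ be the least $n$ such that every $r$-colouring of $[n]$ admits a set of size $k$ whose nonempty subset sums lie in $[n]$ and share a colour. In 2017, Balogh, Eberhard, Narayanan, Treglown and Wagner proved that $F(k,2) \ge 2^{2^{k-1}/k}$. We more than square this bound, showing that $F(k,2) > 2^{2^k/(k-1)}$ for all $k \ge 20$. We also show that a bounded number of colours is enough to gain an exponential factor in the exponent: $F(k,90) \ge 2^{2.02^k}$ for all large $k$.
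\end{abstract}
\maketitle

\section{Introduction}
By a classical theorem of Schur, the equation $x+y=z$ has a monochromatic solution in every finite colouring of $\N$. Folkman's theorem, which was also found by Rado and by Sanders (see~\cite{grs}), extends this to any number of summands. Write $[n]=\{1,\dots,n\}$, and for a finite set $A \subset \N$, put
\[
S(A) = \Big\{ \sum_{x \in B} x : \emptyset \ne B \subset A \Big\}.
\]
The theorem says that, given $k,r\in\N$, if $n$ is large enough, then in every $r$-colouring of $[n]$ some colour class contains $S(A)$ for a set $A$ of size $k$. We denote the least such $n$ by $F(k,r)$ and abbreviate $F(k,2)$ to $F(k)$. Logarithms are binary unless another base is shown.

Our subject is the growth of these numbers with $k$. Using uniformly random colourings, Erd\H{o}s and Spencer~\cite{es} showed in 1989 that $F(k) \ge 2^{ck^2/\log k}$ for some $c>0$. In 2017, Balogh, Eberhard, Narayanan, Treglown and Wagner~\cite{bentw} obtained the doubly exponential estimate
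\begin{equation}\label{old}
F(k) \ge 2^{2^{k-1}/k},
\end{equation}
and we know of no later improvement.

It will help to recall where~\eqref{old} comes from. The colouring in~\cite{bentw} is random subject to the rule that $x$ and $2x$ get different colours. This rule forces a monochromatic $S(A)$ to have $2^k-1$ distinct elements, at least $2^{k-1}$ of these are coloured independently, and a union bound over $A$ finishes the argument. We analyse the same colouring more finely. The point is that $\rho$ independent linear relations among the elements of $A$ can spoil the independence of fewer than $2^\rho$ sums, while they cut the number of choices for $A$ by a factor of roughly $n^\rho$. Together with the local lemma, this gives a bound exceeding the square of~\eqref{old}.

\begin{theorem}\label{two}
For all $k \ge 20$, we have
\[
F(k) > 2^{2^k/(k-1)}.
\]
\end{theorem}

For any fixed number of colours, arguments of this kind give an exponent of order $2^k/k$. There is also a natural barrier nearby: for fixed $r$, an $r$-coloured interval of length $2^{O(2^k)}$ already contains a monochromatic \emph{translate} of some $S(A)$ with $|A|=k$ (see~\cite{gr}). Our second result shows that Folkman numbers lie well beyond this barrier once enough colours are available.

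\begin{theorem}\label{many}
For all sufficiently large $k$, we have
\[
F(k,90) \ge 2^{2.02^k}.
\]
\end{theorem}

Neither $90$ nor $2.02$ has been optimised. The proof maps $[n]$ into a torus of dimension about $2^k/k^3$ and treats points near the origin and far from it separately. Near the origin we colour by squared length, an idea going back to Behrend~\cite{behrend}. The idea of combining squared lengths with random choices on the cells of a high-dimensional torus, and of counting patterns of cells instead of configurations of integers, is borrowed from recent work on van der Waerden numbers; see~\cite{openai}, and also~\cite{green,fh}.

We prove Theorem~\ref{two} in Section~\ref{sec-two} and Theorem~\ref{many} in Section~\ref{sec-many}. Section~\ref{sec-conc} contains some closing remarks. Throughout, if $a_1,\dots,a_k$ lie in an abelian group and $I\subset[k]$, then $a_I$ denotes $\sum_{i\in I}a_i$.

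\section{Proof of the two-colour bound}\label{sec-two}
We use the following standard form of the local lemma of Erd\H{o}s and Lov\'asz~\cite{el}; see~\cite[Chapter~19]{mr}.

\begin{lemma}\label{lll}
Let $\mathcal{E}$ be a finite family of events. Suppose that each $E\in\mathcal{E}$ belongs to a subfamily $\Gamma(E)$ such that $E$ is mutually independent of the events in $\mathcal{E}\setminus\Gamma(E)$ and $\sum_{E'\in\Gamma(E)}\Prob(E')\le 1/4$. Then with positive probability no event in $\mathcal{E}$ occurs.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{two}]
Let $\ell=2^k/(k-1)$ and $n=\lfloor 2^\ell\rfloor$. A \emph{chain} is a set $\{m,2m,4m,\dots\}\cap[n]$ with $m \in [n]$ odd. The chains partition $[n]$, and each has at most $\ell+1$ elements. As in~\cite{bentw}, colour each chain alternately red and blue, tossing an independent fair coin to decide the colour of its least element.

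Let $\mathcal{A}$ be the family of $k$-sets $A$ with $S(A)\subset[n]$ and $|S(A)|=2^k-1$. It was observed in~\cite{bentw} that only these sets matter. Indeed, if two different subsets of $A$ have equal sums, then deleting their common elements leaves two disjoint nonempty sets with a common sum $x$, and so $S(A)$ contains both $x$ and $2x$. For $A\in\mathcal{A}$, let $E_A$ be the event that $S(A)$ is monochromatic.

Let $a=(a_1,\dots,a_k)$ be an ordering of $A\in\mathcal{A}$, and write $\one_I \in \Z^k$ for the indicator vector of $I\subset[k]$. A \emph{relation} of $a$ is a vector
\[
\one_I-2^j\one_J, \quad\text{where } I,J\ne\emptyset,\ j \in \N \text{ and } a_I=2^ja_J.
\]
Here $1\le j\le\ell$, so all relations come from a fixed list of at most $4^k\ell$ vectors. The \emph{rank} of $A$ is the dimension of the rational span of the relations of $a$. It does not depend on the ordering, and it is at most $k-1$ because every relation is orthogonal to $a$.

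\begin{claim}\label{rank}
If $A\in\mathcal{A}$ has rank $\rho$, then $\Prob(E_A)\le 2^{1-2^k+2^\rho}$.
\end{claim}
\begin{proof}
Integer vectors that are linearly independent modulo $2$ are linearly independent over $\mathbb{Q}$. Hence the relations, reduced modulo $2$, span a subspace $W\subset\mathbb{F}_2^k$ of dimension at most $\rho$. If $a_I$ is not the least element of $S(A)$ in its chain, then some $\one_I-2^j\one_J$ is a relation, so $\one_I$ reduces to a nonzero vector of $W$. This happens for at most $2^\rho-1$ sets $I$, so $S(A)$ meets at least $2^k-2^\rho$ chains. Elements of different chains have independent uniform colours, and the claim follows.
\end{proof}

\begin{claim}\label{degree}
For each $t\in[n]$, we have $\sum_{A\in\mathcal{A}\,:\,t\in S(A)}\Prob(E_A)\le 6\cdot 2^k/k!$.
\end{claim}
\begin{proof}
We count the orderings $a$ of sets $A \in \mathcal{A}$ of rank $\rho$ with $t\in S(A)$. There are at most $2^k$ choices for a set $I$ with $a_I=t$, and at most $(4^k\ell)^\rho$ choices for $\rho$ linearly independent relations of $a$. The vector $\one_I$ is not orthogonal to $a$, so it lies outside the span of these relations. Thus $a$ satisfies $\rho+1$ prescribed independent linear equations, which leaves at most $n^{k-1-\rho}\le 2^{2^k-\ell\rho}$ possibilities. Each $A$ has $k!$ orderings, so by Claim~\ref{rank}, the sum in question is at most
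\[
\frac{2^{k+1}}{k!}\sum_{\rho=0}^{k-1}\big(4^k\ell\,2^{-\ell}\big)^\rho\, 2^{2^\rho}.
\]
The summand with $\rho=0$ equals $2$. For $1\le\rho\le k-1$, we have $2^\rho/\rho\le 2^{k-1}/(k-1)=\ell/2$, so the summand is at most
\[
\big(4^k\ell\,2^{-\ell/2}\big)^\rho\le 2^{(3k-\ell/2)\rho}\le 2^{-\rho}.
\]
The summands therefore add up to at most $3$.
\end{proof}

Let $\Gamma(E_A)$ consist of the events $E_B$ for which some chain meets both $S(A)$ and $S(B)$. The remaining events are determined by coins on which $E_A$ does not depend. As $k\ge20$, the chains meeting $S(A)$ contain at most $2^k(\ell+1)\le 4^k/18$ integers, so Claim~\ref{degree} gives
\[
\sum_{E_B\in\Gamma(E_A)}\Prob(E_B)\le\frac{8^k}{3\cdot k!}\le\frac{8^{20}}{3\cdot 20!}<\frac14 .
\]
By Lemma~\ref{lll}, some outcome of the coins avoids every $E_A$. Hence $F(k)\ge n+1>2^\ell$.
\end{proof}

\section{Proof of the multicolour bound}\label{sec-many}
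Let $\T=\R/\Z$. We write $\|t\|$ for the distance from $t\in\T$ to $0$, and give $\T^d$ the metric defined by $\|y\|=\max_i\|y_i\|$. The Euclidean length of a real vector $v$ is denoted by $|v|$.

We need four lemmas, two for points far from the origin of $\T^d$ and two for points near it. The first provides a version of the rule `$x$ and $2x$ get different colours' that tolerates small errors, with a number of colours independent of $d$. In its proof, the passage from $f$ to $g$ is a continuous analogue of the colour reduction of Cole and Vishkin~\cite{cv}, and the smoothed stopping times $\tau_\sigma$ are of a kind used in topological dynamics~\cite{lind}.

\begin{lemma}\label{robust}
There is an absolute constant $C\in\N$ such that, for every $d\ge2$, some $36$-colouring $\kappa$ of $\T^d$ satisfies $\kappa(y)\ne\kappa(y')$ whenever $\|y\|\ge1/4$ and $\|y'-2y\|\le d^{-C}$.
\end{lemma}
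\begin{proof}
Let $\eta\colon\R\to[0,1]$ be $0$ on $(-\infty,1/2]$, $1$ on $[1,\infty)$, and linear in between. For $y\in\T^d$ and $\sigma\in\{-1,1\}$, define
\begin{align*}
f(y)&=\max_{i\in[d]}\ i\cdot\eta(4\|y_i\|),\\
g(y)&=\log\max\{1/2,\,|f(2y)-f(y)|\},\\
\tau_\sigma(y)&=\sum_{u\ge1}\ \prod_{j=1}^{u}\eta\big(\sigma g(2^jy)-\sigma g(2^{j-1}y)\big).
\end{align*}
Then $0\le f\le d$ and $-1\le g\le\log d$, and both $f$ and $g$ are $O(d)$-Lipschitz. If the $u$th term of $\tau_\sigma(y)$ is nonzero, then $\sigma g(2^uy)-\sigma g(y)>u/2$, so $u<2\log(2d)$. Thus $\tau_\sigma$ is a sum of $O(\log d)$ products, each of $O(\log d)$ factors that are $[0,1]$-valued and $O(d^3)$-Lipschitz. We may therefore fix $C \ge 7$, independent of $d$, so that moving the argument by at most $d^{-C}$ changes each of $f$, $g$ and $\tau_{\pm1}$ by at most $0.01$. Note that $d^{-C}<0.01$.

Let $i(y)$ be an element of $[d]$ nearest to $f(y)$, and let $s(y)=\lfloor g(y)\rfloor$. We split $\T^d$ into three types of point, which receive disjoint palettes of sizes $18$, $6$ and $12$.
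\begin{enumerate}
\item If $|f(2y)-f(y)|<1/2$, then $\kappa(y)$ records the parity of $i(y)$ and which of the nine arcs $[j/9,(j+1)/9)$ contains $y_{i(y)}$.
\item Otherwise, if $\sigma g(2y)-\sigma g(y)\ge1$ for a sign $\sigma$, then $\kappa(y)$ records $\sigma$ and $\lfloor 3\tau_\sigma(y)/2\rfloor$ modulo $3$.
\item In the remaining case, $\kappa(y)$ records $s(y)$ modulo $3$ and $\lfloor 5f(y)/2^{s(y)+2}\rfloor$ modulo $4$.
\end{enumerate}
Suppose for a contradiction that $\|y\|\ge1/4$, $\|y'-2y\|\le d^{-C}$ and $\kappa(y)=\kappa(y')$.

Let $y$ be of the first type. We have $f(y)\ge1$ and $|f(y')-f(y)|\le0.51$, so $|i(y)-f(y)|\le0.5$ and $|i(y')-f(y')|\le0.51$. Hence $|i(y)-i(y')|<2$, and by parity these indices have a common value $i$. It follows that
\[
\|y_i\|\le\|2y_i-y'_i\|+\|y'_i-y_i\|\le 0.01+1/9<1/8,
\]
so $\eta(4\|y_i\|)=0$, and the maximum defining $f(y)$ is attained at some $j\ne i$. Since $j\ge f(y)\ge i-1/2$, we get $j\ge i+1\ge f(y)+1/2$. Therefore $0<\eta(4\|y_j\|)<1$, that is, $1/8<\|y_j\|<1/4$. But then $\|2y_j\|>1/4$ and $f(2y)\ge j\ge f(y)+1/2$, contrary to the type of $y$.

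Let $y$ be of the second type, with sign $\sigma$. The factor with $j=1$ in each term of $\tau_\sigma(y)$ equals $1$, so $\tau_\sigma(y)=1+\tau_\sigma(2y)$. Thus $3\tau_\sigma(y)/2$ and $3\tau_\sigma(y')/2$ differ by a number in $(1,2)$, and their integer parts are incongruent modulo $3$, a contradiction.

Finally, let $y$ be of the third type. Then $|g(y')-g(y)|<2$, so $s(y)$ and $s(y')$, being congruent modulo $3$, have a common value $s\ge-1$. Moreover, $|f(2y)-f(y)|=2^{g(y)}\in[2^s,2^{s+1})$. Hence $5|f(y')-f(y)|/2^{s+2}$ is within $0.025$ of a number in $[5/4,5/2)$, and so lies in $(1,3)$. The two recorded integer parts are therefore incongruent modulo $4$, again a contradiction.
\end{proof}

With Lemma~\ref{robust} in hand, the argument of~\cite{bentw} can be run on the torus.

\begin{lemma}\label{far}
Let $k$ be sufficiently large and let $d=\lfloor 2^k/k^3\rfloor$. The set $Y=\{y\in\T^d:\|y\|\ge1/4\}$ has a $72$-colouring in which no colour class contains a set $\{\theta_I:\emptyset\ne I\subset[k]\}$ with $\theta_1,\dots,\theta_k\in\T^d$ (not necessarily distinct).
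\end{lemma}
\begin{proof}
Take $C \ge 7$ and $\kappa$ from Lemma~\ref{robust}, and put $M=d^C$. A \emph{cell} is a product of $d$ arcs of the form $[j/M,(j+1)/M)$. Give each cell an independent uniformly random bit, and colour $y\in Y$ by $\kappa(y)$ together with the bit of its cell.

Suppose that the points $\theta_I$ with $I\ne\emptyset$ lie in $Y$ and that $\kappa$ is constant on them. We claim that they occupy $2^k-1$ different cells. If not, then after cancelling common indices, we find disjoint sets $I$ and $J$, not both empty, with $\|\theta_I-\theta_J\|\le1/M$. As $1/M<1/4$, the definition of $Y$ shows that neither is empty. Now $\|\theta_{I\cup J}-2\theta_I\|\le1/M$, which contradicts the choice of $\kappa$.

Call the function sending each nonempty $I$ to the cell of $\theta_I$ the \emph{pattern} of $(\theta_1,\dots,\theta_k)$. To count patterns, fix one of the $d$ coordinates, and let $t_1,\dots,t_k\in[0,1)$ represent the values of $\theta_1,\dots,\theta_k$ there. This coordinate of the pattern is determined by the integers $\lfloor Mt_I\rfloor$. Increasing every $t_j$ very slightly does not change these integers, so we may assume that $(t_1,\dots,t_k)$ avoids the $H\le k2^kM$ hyperplanes $Mt_I=b$, where $I\ne\emptyset$ and $b\in[kM]$. The integers are then determined by the region of this arrangement that contains the point, and there are at most $(H+1)^k=2^{O(k^2)}$ regions.

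In all, there are $2^{O(k^2d)}=2^{O(2^k/k)}$ patterns. A pattern consisting of $2^k-1$ different cells has all its bits equal with probability $2^{2-2^k}$. So for large $k$, some choice of bits is constant on no such pattern.
\end{proof}

Near the origin, we shall lift points of the torus to integer vectors and remember only their lengths. Many subset sums can have the same length, but the next lemma shows that rapidly shrinking vectors always produce exponentially many different lengths. The positivity argument in its proof is modelled on Lovett's treatment of analytic rank~\cite{lovett}.

\begin{lemma}\label{lengths}
Let $v_1,\dots,v_m$ be nonzero vectors in a Euclidean space with $|v_{i+1}|\le|v_i|/3$ for all $i<m$. Then the set $V=\{|v_I|^2:I\subset[m]\}$ has at least $(4/3)^{m/8}$ elements.
\end{lemma}
\begin{proof}
Let $\xi_1,\dots,\xi_m,\zeta_1,\dots,\zeta_m$ be independent, each distributed as the difference of two independent uniform bits. Any fixed real linear combination $U$ of these variables is distributed as the difference of two independent, identically distributed variables. Hence, by the Cauchy--Schwarz inequality,
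\begin{equation}\label{mode}
\Prob(U=t)\le\Prob(U=0)\quad\text{for all }t\in\R.
\end{equation}
For $1\le j\le m+1$, put
\[
X_j=\sum_{i\ge j}\xi_iv_i,\qquad Z_j=\sum_{i\ge j}\zeta_iv_i,\qquad \pi_j=\Prob(\langle X_j,Z_j\rangle=0),
\]
so that $\pi_{m+1}=1$. We estimate $\pi_1$ from both sides.

Fix $j\le m$ and condition on $(\xi_j,\zeta_j)$. Both $X_{j+1}$ and $Z_{j+1}$ are shorter than $|v_j|/2$. So if $\xi_j\zeta_j\ne0$, then $X_j$ and $Z_j$ are nonzero and make angles of less than $30^\circ$ with the line spanned by $v_j$, and they cannot be orthogonal. If $\xi_j=0$, then $X_j$ and $Z_j$ are orthogonal exactly when
\[
\langle X_{j+1},Z_{j+1}\rangle=-\zeta_j\langle X_{j+1},v_j\rangle .
\]
Applying~\eqref{mode} for each value of $X_{j+1}$ and averaging, we see that this has probability at most $\pi_{j+1}$. The case $\zeta_j=0$ is symmetric. Since $\Prob(\xi_j\zeta_j=0)=3/4$, we obtain $\pi_j\le3\pi_{j+1}/4$, and hence $\pi_1\le(3/4)^m$.

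For the other direction, note that for all $I,J\subset[m]$,
\[
2\langle v_I,v_J\rangle=|v_{I\cup J}|^2+|v_{I\cap J}|^2-|v_{I\setminus J}|^2-|v_{J\setminus I}|^2 .
\]
Condition on $X_1$, which has the form $v_I-v_{I'}$. By the identity, $\langle X_1,v_J\rangle$ takes at most $|V|^8$ values as $J$ varies. Now $Z_1$ is distributed as $v_J-v_{J'}$ for independent uniformly random $J,J'\subset[m]$, and $\langle X_1,v_J\rangle=\langle X_1,v_{J'}\rangle$ with probability at least $|V|^{-8}$ by Cauchy--Schwarz. Thus $|V|^{-8}\le\pi_1\le(3/4)^m$.
\end{proof}

\begin{lemma}\label{near}
Let $k$ be sufficiently large and let $R=\lfloor 2^{1.012^k}\rfloor$. Then $[R]$ has an $18$-colouring in which no colour class contains a set $\{|v_I|^2:\emptyset\ne I\subset[k]\}$ with $v_1,\dots,v_k$ vectors in a Euclidean space of any dimension.
\end{lemma}
\begin{proof}
Call $\lfloor\log_{4/3}t\rfloor$ the \emph{level} of $t\in[R]$. Colour $t$ by its level modulo $9$ together with an independent uniformly random bit.

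Suppose that the numbers $|v_I|^2$ with $I\ne\emptyset$ lie in $[R]$ and have levels congruent modulo $9$. We first show that no level contains $|v_i|^2$ for four indices $i$. Otherwise, after relabelling, $|v_1|^2,\dots,|v_4|^2\in[q,4q/3)$ for some power $q$ of $4/3$. For $i<j\le4$, we have $|v_i+v_j|^2<16q/3<(4/3)^9q$, so the congruence forces $|v_i+v_j|^2<4q/3$. This is absurd, since it gives
\[
|v_1+v_2+v_3+v_4|^2=\sum_{i<j\le4}|v_i+v_j|^2-2\sum_{i\le4}|v_i|^2<8q-8q=0 .
\]
We may thus select at least $k/3$ of the $v_i$ whose squared lengths have different levels. Any two of these squared lengths differ by a factor of more than $(4/3)^8>9$. By Lemma~\ref{lengths}, the list $(|v_I|^2)_{I\ne\emptyset}$ has at least $(4/3)^{k/24}-1$ different entries.

On the other hand, the entries with $|I|\le2$ determine all the inner products $\langle v_i,v_j\rangle$, and hence the whole list. So there are at most $R^{k^2}$ such lists, and the probability that the bits are constant on one of them is at most
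\[
R^{k^2}\,2^{2-(4/3)^{k/24}}.
\]
As $1.012^{24}<4/3$, this is less than $1$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{many}]
Let $k$ be large, let $d$ and $R$ be as in Lemmas~\ref{far} and~\ref{near}, and put $L=\lceil 2^{1.011^k}\rceil$ and $n=L^d$. Then $dL^2\le R$, and by the prime number theorem there are distinct primes $p_1,\dots,p_d\in(L,2L]$. Define a homomorphism $\theta\colon\Z\to\T^d$ by $\theta(x)=(x/p_1,\dots,x/p_d)$. Call $x\in[n]$ \emph{far} if $\|\theta(x)\|\ge1/4$, and \emph{near} otherwise.

A far integer $x$ receives the colour of $\theta(x)$ from Lemma~\ref{far}. If $x$ is near, let $w(x)\in\Z^d$ be the unique vector whose $i$th coordinate is congruent to $x$ modulo $p_i$ and has absolute value less than $p_i/4$ for each $i$. Since $0<x<p_1\cdots p_d$, this vector is nonzero, so $1\le|w(x)|^2\le dL^2\le R$. We give $x$ the colour of $|w(x)|^2$ from Lemma~\ref{near}. The two palettes are kept disjoint, so $72+18=90$ colours are used.

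Suppose that $S(A)$ is a monochromatic subset of $[n]$, where $A=\{a_1,\dots,a_k\}$. Its elements are either all far or all near, and the former is ruled out by Lemma~\ref{far} applied to $\theta(a_1),\dots,\theta(a_k)$. If $x$, $x'$ and $x+x'$ are near, then the $i$th coordinate of $w(x)+w(x')-w(x+x')$ is a multiple of $p_i$ of absolute value less than $3p_i/4$, and so vanishes. Writing $v_i=w(a_i)$, we deduce by induction on $|I|$ that $w(a_I)=v_I$ for every nonempty $I\subset[k]$. This contradicts Lemma~\ref{near}.

Hence $F(k,90)>n$, and $\log n\ge 1.011^kd\ge 2.022^k/(2k^3)\ge2.02^k$ for large $k$.
\end{proof}

\section{Conclusion}\label{sec-conc}
We end with three remarks. First, for two colours we have gained only a factor of slightly more than $2$ in the exponent of~\eqref{old}, and we do not know whether $F(k)\ge2^{(2+c)^k}$ for some $c>0$ and all large $k$. The proof of Theorem~\ref{many} needs separate palettes in order to exclude sets $S(A)$ having both near and far elements, and we see no way to handle these with two colours.

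Second, a cruder form of the same construction shows that $F(3,r)\ge2^{cr^2}$ for some $c>0$. Take $d$ large, $L=2^d$ and $n=L^d$, and define $p_i$, $\theta$ and $w$ as before. Cut $[1/4,3/4]$ into three equal arcs, and colour a far integer $x$ by the least $i$ with $\|x/p_i\|\ge1/4$ and the arc containing $x/p_i$. Each of these $3d$ classes is sum-free. Colour a near integer $x$ by the level of $|w(x)|^2$, using $O(d)$ further colours. Three vectors cannot have all seven squared lengths $|v_I|^2$ in an interval $[q,4q/3)$, since otherwise
\[
|v_1+v_2+v_3|^2=\sum_{i<j}|v_i+v_j|^2-\sum_i|v_i|^2<q.
\]
Thus $O(d)$ colours suffice for $n=2^{d^2}$.

Third, a wide gap remains above all of these estimates. Taylor's upper bound~\cite{taylor} for $F(k)$ is a tower whose height grows with $k$, while for fixed $k$, a theorem of T.~Sanders~\cite{sanders} gives an upper bound for $F(k,r)$ that is doubly exponential in a power of $r$.

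\end{document}
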